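\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\E}{\mathbb E\,}
\newcommand{\pr}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\ii}{\mathbb I}
\newcommand{\ct}{\mathcal T}
\newcommand{\cf}{\mathcal F}
\newcommand{\cb}{\mathcal B}
\newcommand{\cm}{\mathcal M}
\newcommand{\cg}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\mc}{mc}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title{On the optima and free energies determined by\\ the local weak limit}
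\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterise the weighted optimisation problems and spin systems whose optimum or free energy is determined by the local weak limit. The finite domains, the interactions and the degree bound are arbitrary, and hard constraints are permitted if there is a safe value. For an indecomposable model, the optimum is local if and only if the model is attractive or has a matching-like exchange property. The free energy is local if and only if the model is attractive or the correlation matrix of the leaves of every finite gadget has norm at most~$2$. In all other cases the parameter is NP-hard to approximate.

As an application we extend the degree moment criterion for subgraph counts to optima and free energies, including those of sparse random intersection graphs.

\smallskip
\emph{keywords}: local weak limit, objective method, free energy, factor graph, dichotomy
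\end{abstract}

\section{Introduction}

For a graph $G$ and a vertex $v$, let $B_r(G,v)$ be the ball of radius $r$ rooted at $v$. Let $G_n$ be finite graphs and let $v_n^*$ be a uniformly random vertex of $G_n$. A random locally finite rooted graph $G^*$ is the \emph{local weak limit} of $G_n$ if $B_r(G_n,v_n^*)$ converges in distribution to $B_r(G^*)$ for every $r$ \cite{bs}. The same definition applies when vertices and edges carry marks from a Polish space \cite{al,as}.

The basic question about this limit is which global statistics it determines. For subgraph counts the answer was given by Kurauskas \cite{kur}: the densities of all connected $h$-vertex graphs converge to their values in the limit exactly when the $(h-1)$th degree moment does. A subgraph count is a sum of local terms. Many other statistics arise from such a sum $\Phi(\sigma)$ that depends on a labelling $\sigma$ of the graph, either as the \emph{optimum} $\max_\sigma\Phi(\sigma)$ or as the \emph{free energy} $\log\sum_\sigma e^{\Phi(\sigma)}$.

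For these, the question has been studied model by model. The local weak limit determines the size of a maximum matching \cite{el,no}, a minimum cut \cite{cp} and the balanced loads of the densest subgraph problem \cite{ans}. It does not determine the independence ratio or the maximum cut. It determines the free energy under a Dobrushin-type condition \cite{bckl}, for the ferromagnetic Ising model with a tree limit \cite{dm}, for the random cluster model in several regimes \cite{bbc}, and for Ising models under a spectral condition \cite{mr}. For antiferromagnetic two-spin systems, locality and efficient approximability fail at the same threshold \cite{weitz,sly,slysun}.

We give a necessary and sufficient condition, Theorem~\ref{thm.main}, for both statistics and for every finite model with a safe value in which vertex weights (external fields) are part of the input. It shows that the coincidence known for two-spin systems is general. Unless $\mathrm P=\mathrm{NP}$, such a parameter is determined by the local weak limit if and only if, for every $\eps>0$, it can be approximated within $\eps n$ in polynomial time.

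The closest earlier classifications concern computation. Valued constraint problems with no restriction on the degree were classified in \cite{kz,tz}, and constant-time approximation was related to linear programming in \cite{yoshida}. Together these essentially settle the case of the optimum when the degree bound may be taken as large as one likes. Approximate counting with arbitrary weights was studied in \cite{cdg} for unbounded degree, and in \cite{mcq} for Boolean variables of bounded degree. Fixing the degree creates two further local classes, one containing matchings and one containing high temperature spin systems. Most of our work goes into finding their exact extent.

Section~\ref{sec.main} states the theorem and reduces it to two propositions. Section~\ref{sec.attr} treats attractive models, Section~\ref{sec.opt} the optimum and Section~\ref{sec.free} the free energy. Applications to graphs of unbounded degree are in Section~\ref{sec.app}. The construction that makes the free energy non-local is in Appendix~\ref{sec.hard}.

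\section{Local weak limit, optima and free energies}\label{sec.main}

A \emph{template} $\ct$ has finitely many \emph{sorts}. Each sort $s$ has its own finite domain $D_s$ with $|D_s|\ge2$, a distinguished value $0\in D_s$ and an integer degree bound $\Delta_s\ge2$. The template also has a finite family $\cf$ of functions $f:D_{s_1}\times\dots\times D_{s_k}\to\R\cup\{-\infty\}$. A tuple $x$ is \emph{allowed} if $f(x)>-\infty$. We assume throughout that the value $0$ is \emph{safe}:
\begin{equation}\label{eq.safe}
\parbox{0.82\textwidth}{tuples with at most one non-zero entry are allowed, and an allowed tuple remains allowed when some of its entries are replaced by $0$.}
\end{equation}
This holds for all real-valued functions, and for the usual packing and covering constraints.

An \emph{instance} $I$ has $n=|I|$ variables and a set of factors. Each variable $v$ has a sort, hence a domain $D_v$, and a \emph{weight} $h_v:D_v\to\R$. Each factor $a$ applies some $f_a\in\cf$ to a tuple $\partial a$ of distinct variables of the right sorts. A variable of sort $s$ lies in at most $\Delta_s$ factors. Put
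\[
\Phi(\sigma)=\sum_a f_a(\sigma_{\partial a})+\sum_v h_v(\sigma_v),\qquad
M(I)=\max_\sigma\Phi(\sigma),\qquad F(I)=\log\sum_\sigma e^{\Phi(\sigma)}.
\]
The \emph{Gibbs measure} is proportional to $e^\Phi$; the temperature is absorbed in $\cf$. We view $I$ as a marked bipartite graph rooted at a uniformly random variable. Two variables are \emph{adjacent} if they share a factor.

A parameter $P\in\{M,F\}$ is \emph{local} if $P(I_n)/|I_n|$ converges for every locally weakly convergent sequence of instances with uniformly bounded weights. By interleaving sequences, the limit then depends only on the local weak limit. We call $P$ \emph{estimable} if for every finite set of weights and every $\eps>0$ there are $R$ and a function $g$ such that
\[
\Big|P(I)-\sum_v g(B_R(I,v))\Big|\le\eps|I|
\]
for all instances with weights from this set. In that case $P(I)/|I|$ can be approximated by sampling a bounded number of balls.

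A \emph{gadget} is an instance in which each variable is restricted to a \emph{list} of values, and which has a \emph{feasible} assignment, that is, one respecting the lists with $\Phi>-\infty$. A \emph{leaf} is a variable that has a list of size two and lies in at most one factor.

A \emph{jump} of a function $f$ is a pair of distinct allowed tuples that are the only maximisers of $f(x)+\sum_ih_i(x_i)$ for some real functions $h_i$. We call $f$ \emph{narrow} if the two tuples of each jump differ in at most two entries. For Boolean domains these functions are valuated delta-matroids, see \cite{cclv}. We call a template
\begin{itemize}
\item \emph{attractive} if the domains can be linearly ordered so that every $f\in\cf$ is supermodular, that is, $f(x\vee y)+f(x\wedge y)\ge f(x)+f(y)$;
\item \emph{narrow} if all $\Delta_s=2$ and every $f\in\cf$ is narrow;
\item \emph{subcritical} if for every gadget the correlation matrix of its non-constant leaves under the Gibbs measure has norm at most $2$.
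\end{itemize}

Finally, $\ct$ is \emph{decomposable} if its sorts can be divided into two non-empty classes so that each $f\in\cf$ is the sum of a function of its arguments in the first class and a function of those in the second. Then $M$ and $F$ split into two independent parts, so it is enough to consider indecomposable templates. A template with one sort is indecomposable.

\begin{theorem}\label{thm.main}
Let $\ct$ be an indecomposable template and let $P\in\{M,F\}$. The following are equivalent:
\begin{enumerate}[(i)]
\item $P$ is local;
\item $P$ is estimable;
\item $\ct$ is attractive, or $P=M$ and $\ct$ is narrow, or $P=F$ and $\ct$ is subcritical.
\end{enumerate}
If these statements fail, then for some finite set of weights and some $\eps>0$ it is NP-hard to approximate $P(I)$ within $\eps|I|$.
\end{theorem}

\begin{example}
Independent sets are described by one Boolean function that forbids $(1,1)$. This template is not attractive, so $M$ is local only for $\Delta=2$. With two sorts, one for each argument, we get independent sets in bipartite graphs with marked sides. Reversing the order on one sort shows that this template is attractive, so $M$ and $F$ are local at every degree. The ferromagnetic Ising model is attractive, while the ferromagnetic Potts model with at least three colours is not. Matchings give a narrow template whose variables are the edges; see also Corollary~\ref{cor.factor}.
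\end{example}

\begin{remark}
The criterion for $M$ is a finite check. The criterion for $F$ refers to all gadgets, and we do not claim that it is decidable. The negative half of the theorem uses the freedom to choose weights, so it does not locate the threshold for a model with one fixed field.
\end{remark}

We say that $P$ \emph{encodes cuts} if the following holds for all $d$ and $\delta>0$. There is a vertex gadget with $d$ outgoing and $d$ incoming groups of leaves. There is an edge gadget with a tail group and a head group of leaves, which has a feasible assignment for all values of these leaves. For an oriented graph $Q$ of maximum degree at most $d$, take a gadget for each vertex and each edge, and identify the tail and head groups of each edge with an unused outgoing and an unused incoming group at its two ends. (When variables are identified, their weights are added.) The result $I_Q$ satisfies
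\begin{equation}\label{eq.cut}
\big|P(I_Q)-\alpha|V(Q)|-\alpha'|E(Q)|-\gamma\mc(Q)\big|\le\delta\gamma|V(Q)|,
\end{equation}
where $\mc$ is the size of a maximum cut and the constants $\alpha,\alpha'$ and $\gamma>0$ do not depend on $Q$.

\begin{prop}\label{prop.pos}
(a) If $\ct$ is attractive, then $M$ and $F$ are estimable. (b) If $\ct$ is narrow, then $M$ is estimable. (c) If $\ct$ is subcritical, then $F$ is estimable.
\end{prop}

\begin{prop}\label{prop.neg}
Let $\ct$ be indecomposable and not attractive. (a) If $\ct$ is not narrow, then $M$ encodes cuts. (b) If $\ct$ is not subcritical, then $F$ encodes cuts.
\end{prop}

Below, $q=\max_s|D_s|$, $H$ is Shannon entropy and $\KL$ is relative entropy. Constants $C,c>0$ may depend on the template and on the finite set of weights in use, but not on the instance. The next fact replaces hard constraints by penalties.

\begin{lemma}\label{lem.repair}
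Let $\Omega$ be a set of assignments and let $K>0$. Suppose that each $\sigma\notin\Omega$ with $\Phi(\sigma)>-\infty$ has a non-empty set $J\subseteq\{1,\dots,m\}$ of defects, and can be turned into some $\sigma'\in\Omega$ with $\Phi(\sigma')\ge\Phi(\sigma)+K|J|$ by changes within a set of at most $C|J|$ variables determined by $J$. Then restricting to $\Omega$ does not change $M$, and changes $F$ by at most $m\log(1+q^Ce^{-K})$.
\end{lemma}

\begin{proof}
Each pair $(\sigma',J)$ arises from at most $q^{C|J|}$ assignments. Sum over $J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
(iii)$\Rightarrow$(ii) is Proposition~\ref{prop.pos}.

(ii)$\Rightarrow$(i). Round the weights to a grid of mesh $\eps$ whose cell boundaries are null sets for the limiting law of the root weight. This changes $P(I_n)$ by at most $\eps|I_n|$. The rounded instances still converge locally weakly, so $|I_n|^{-1}\sum_vg(B_R(I_n,v))$ converges for them. Let $\eps\to0$.

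Now suppose that (iii) fails, so that $P$ encodes cuts by Proposition~\ref{prop.neg}. We first remove the lists from $I_Q$, by giving a large negative weight to all values outside them. Call a gadget defective if it contains such a value. We repair an assignment by resetting the defective vertex gadgets to a fixed feasible state, and then reassigning the edge gadgets that are defective or attached to them. By Lemma~\ref{lem.repair} we may thus assume that \eqref{eq.cut} holds for ordinary instances with finitely many weights.

It is NP-hard to approximate $\mc(Q)$ within $\delta_0|V(Q)|$ on cubic graphs, for some $\delta_0>0$ \cite{bk}. This gives the last assertion of the theorem.

To show that (i) fails, take $d=6$ and $\delta=0.1$. There are $6$-regular graphs $Q_n$ with girth tending to infinity and least eigenvalue at least $-2\sqrt5$ \cite{lps}. They satisfy $\mc(Q_n)\le(\frac12+\frac{\sqrt5}6)|E(Q_n)|<0.88|E(Q_n)|$. Let $Q_n'$ be the bipartite double cover of $Q_n$, and lift the orientation and the choices of groups to it. For each $R$ and all large $n$, the $R$-balls of $I_{Q_n}$ and $I_{Q_n'}$ have the same distribution. Along a subsequence they therefore have a common local weak limit. By \eqref{eq.cut} their values of $P/|I|$ differ by a positive constant. Interleaving the two sequences contradicts (i).
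\end{proof}

\section{Attractive and non-attractive templates}\label{sec.attr}

\subsection{The attractive case}

We write the free energy as the value of a supermodular control problem, in the spirit of the variational formula of \cite{bd}, and solve this problem by a local gradient method.

\begin{proof}[Proof of Proposition~\ref{prop.pos}(a)]
Identify each ordered domain with an interval of integers. Replace each $f$ by
\[
f^K(x)=\max_y\big(f(y)-K\|x-y\|_1\big).
\]
This function is finite. It is supermodular because $\|x\vee x'-y\vee y'\|_1+\|x\wedge x'-y\wedge y'\|_1\le\|x-y\|_1+\|x'-y'\|_1$. For large $K$ it equals $f$ on allowed tuples and is at most $\max f-K$ elsewhere. A violated factor is repaired by setting its variables to the safe value. So by Lemma~\ref{lem.repair} we may assume that all $f$ are finite.

Let $\tau_v,U_v$ be independent and uniform on $[0,1]$. Let $\cg_v$ be generated by all the $\tau_w$ and by those $U_w$ with $\tau_w<\tau_v$. Fix an integer $m$. An \emph{action} at $v$ is a non-decreasing map $a_v:\{1,\dots,m\}\to D_v$, and $H(a_v)$ is the entropy of its value at a uniform argument. A \emph{strategy} is a choice of a $\cg_v$-measurable action for each $v$. Put
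\[
\sigma_v=a_v(\lceil mU_v\rceil),\qquad J(a)=\Phi(\sigma)+\sum_vH(a_v),\qquad J_m=\sup\E J(a),
\]
with the supremum over strategies. Clearly $J_1=M(I)$.

By the chain rule in the order given by $\tau$, the entropy of $\sigma$ given $\tau$ is at least $\sum_v\E H(a_v)$. The Gibbs variational principle then gives $J_m\le F(I)$. Conversely, sample from the Gibbs measure in this order, applying at each $v$ the conditional quantile function to $U_v$. Use the values of this function at $1/m,\dots,m/m$ as the action. This changes each $\sigma_v$ with conditional probability at most $q/m$. Hence $J_m\ge F(I)-\eps n$ for $m\ge m(\eps)$, and it remains to show that $J_m$ is estimable.

Actions form a distributive lattice under the pointwise order. For fixed $U$, the terms of $\Phi(\sigma)$ are supermodular in the actions. So is $H(a_v)$: it is a sum of concave functions of the differences $N_i-N_{i+1}$, where $N_i=|\{j:a_v(j)\ge i\}|$, and each $N_i$ respects joins and meets.

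Encode an action by the array $(\ii_{a_v(j)\ge i})_{i,j}$ and let $X_v$ be the convex hull of these arrays. Thresholding $x\in\prod_vX_v$ at a level $\theta\in(0,1)$ gives actions $x^\theta$. The Lov\'asz extension $\hat J(x)=\int_0^1J(x^\theta)\,d\theta$ is a sum of concave piecewise linear terms \cite{lovasz}, taken from a finite list. So it has a supergradient whose $v$th block is bounded and is a fixed function of the data at $v$ and its neighbours.

Start from constant $x_v^0$ and set
\[
x_v^{t+1}=\operatorname{Proj}_{X_v}\big(x_v^t+T^{-1/2}\,\E(g_v^t\mid\cg_v)\big),\qquad 0\le t<T,
\]
where $g^t$ is that supergradient at $x^t$. If $x^*$ encodes any strategy, then $x_v^*-x_v^t$ is $\cg_v$-measurable. Therefore
\[
\E\|x^{t+1}-x^*\|^2\le\E\|x^t-x^*\|^2-2T^{-1/2}\,\E\big(\hat J(x^*)-\hat J(x^t)\big)+Cn/T.
\]
Summing over $t$ gives $T^{-1}\sum_{t<T}\E\hat J(x^t)\ge J_m-Cn/\sqrt T$. The left side is at most $J_m$, since every threshold of $x^t$ is a strategy.

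Conditioning on $\cg_v$ only integrates out some of the independent variables $U_w$. By induction, $x_v^t$ is thus a function of a ball of radius $O(t)$ and of the values of $\tau$ and $U$ in it. Hence $\E\hat J(x^t)$ is a sum of functions of balls of radius $O(T)$.
\end{proof}

\subsection{Linked pairs}

The following graph on pairs of values is of the kind used for conservative constraint problems in \cite{kz}. Two ordered pairs $(a,b)$ and $(c,d)$ of distinct values are \emph{linked} if fixing all but two arguments of some $f\in\cf$ gives a function $g$ with
\[
g(a,c)+g(b,d)>g(a,d)+g(b,c).
\]
This relation is symmetric and is preserved when both pairs are reversed. A pair is \emph{active} if it is linked to some pair. Two active pairs are \emph{equivalent} if a chain of links joins them.

Fix $f$ and one of its arguments. A \emph{context} $y$ gives values to the other arguments. Write $y'\sqsubseteq y$ if $y'$ is obtained from $y$ by setting some entries to $0$, and put $\ell_y(a)=f(a,y)-f(a,0)$. Say that $y$ \emph{separates} a set $A$ of values if $\ell_y$ is not constant on $A$.

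Let $y$ be a $\sqsubseteq$-minimal context separating $A$, let $y_j\ne0$, and let $y'$ be $y$ with $y_j$ set to $0$. Then $\ell_{y'}$ is constant on $A$, and it is finite there by \eqref{eq.safe}. Consequently
\begin{equation}\label{eq.link}
(a,b)\text{ is linked to }(0,y_j)\text{ whenever }a,b\in A\text{ and }\ell_y(a)<\ell_y(b).
\end{equation}
If no context separates $\{a,b\}$, then changing $a$ to $b$ adds a constant to each factor, and $(a,b)$ has no links. Thus $(a,b)$ is active exactly when some context separates $\{a,b\}$.

\begin{lemma}\label{lem.struct}
If $\ct$ is indecomposable and not attractive, then every sort has an active pair, and all active ordered pairs are equivalent.
\end{lemma}

\begin{proof}
By a \emph{class} we mean a connected component of the graph of links on active unordered pairs.

\emph{Step 1: each sort meets at most one class.} Let $\{a,b\}$ be active and let $c$ be a third value. Take a minimal $y$ separating $\{a,b\}$, then a minimal $y^*\sqsubseteq y$ separating $\{a,b,c\}$, and $j$ with $y_j^*\neq0$. By \eqref{eq.link}, the pair $\{0,y_j\}$ is linked to $\{a,b\}$ and to at least one of $\{a,c\}$, $\{b,c\}$. So one of the last two pairs is in the class of $\{a,b\}$.

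It follows that, for any class $\mathcal C$, the pairs of $D_s$ outside $\mathcal C$ define an equivalence relation. If $\mathcal C$ meets $D_s$, this relation has at least two blocks. A pair $\{a,b\}$ from another class would lie inside one block. For $c$ in a different block, both $\{a,c\}$ and $\{b,c\}$ would then be in $\mathcal C$, a contradiction.

\emph{Step 2: there is at most one class, and it meets every sort.} If $z$ is a $\sqsubseteq$-minimal forbidden tuple, then
\begin{equation}\label{eq.forb}
(0,z_i)\text{ is linked to }(z_j,0)\text{ for any two non-zero entries }z_i,z_j.
\end{equation}
Fix a class. Write the arguments of $f$ as $(x,y)$, where $x$ collects the sorts that meet this class. By Step 1, no link joins an argument in $x$ to one in $y$. By \eqref{eq.forb}, $(x,y)$ is allowed whenever $(x,0)$ and $(0,y)$ are. Setting entries to $0$ one at a time and adding up the vanishing second differences gives $f(x,y)=f(x,0)+f(0,y)-f(0,0)$. As $\ct$ is indecomposable, the class meets all sorts.

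\emph{Step 3.} Suppose that the conclusion of the lemma fails. Then either there are no active pairs, or the active ordered pairs form two equivalence classes, each the reversal of the other. We show that $\ct$ is attractive.

Write $a\prec b$ if $(a,b)$ is in the first of these two classes. Let $a\prec b\prec c$. Apply \eqref{eq.link} to $\{a,b,c\}$, changing the sign of $\ell_y$ if necessary. We get a non-constant function $\ell$ on this set such that $\ell(x)<\ell(x')$ implies $x\prec x'$. Then $\ell(a)\le\ell(b)\le\ell(c)$, so $\ell(a)<\ell(c)$ and $a\prec c$. Thus $\prec$ is a partial order. Extend it to a linear order on each domain.

Every restriction of $f\in\cf$ to two arguments is now supermodular, since a violation would link an increasing pair to a decreasing one. A minimal forbidden tuple has only two non-zero entries, since with three of them \eqref{eq.forb} would make $(0,z_1)$ equivalent to $(z_1,0)$. So the set $L$ of allowed tuples of $f$ is defined by its two-argument restrictions, and is a lattice.

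Let $z<z'$ in $L$ differ in entry $i$ and in some other entry. Write $z^{i\to0}$ for $z$ with entry $i$ set to the safe value. If $z_i<0$ in our order, then $z^{i\to0}\wedge z'\in L$ lies strictly between $z$ and $z'$. Otherwise $(z')^{i\to0}\vee z$ does. Hence, for $x,y\in L$, there are increasing chains $(x^i)$ and $(y^j)$ in $L$ from $x\wedge y$ to $x$ and to $y$ that change one entry at a time. They change disjoint sets of entries. Summing the two-argument inequalities over the squares of the grid $(x^i\vee y^j)$ gives $f(x\vee y)+f(x\wedge y)\ge f(x)+f(y)$.
\end{proof}

A \emph{wire} is a gadget with two distinguished leaves. Its optimum and its partition function, as functions of the values of these leaves, are $2\times2$ matrices.

\begin{lemma}\label{lem.wire}
Let $\{a,b\}$ be an active pair, coded by $\pm1$, and consider wires whose two leaves have this list.
\begin{enumerate}[(a)]
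\item For all small $\eta>0$ there is a wire with optimum $\eta\ii_{x=x'}$, and a wire with partition function $1+\eta xx'$.
\item If $\ct$ is indecomposable and not attractive, then every positive matrix $(m_{ij})$ whose cross ratio $m_{11}m_{22}/(m_{12}m_{21})$ is close enough to $1$ is the partition function of a wire.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take $y$ and $j$ as in \eqref{eq.link} for $A=\{a,b\}$. Join two copies of the factor at the $j$th argument, give this variable the list $\{0,y_j\}$, and fix the rest of the context. With suitable weights, $\Phi$ is $0$ when the middle variable is $0$, and $t+\ell_y(x)+\ell_y(x')$ otherwise, where $t$ is ours to choose. Say $\ell_y(a)<\ell_y(b)$.

A suitable $t$ makes the optimum $2\eta\ii_{x=x'=b}$, which differs from $\eta\ii_{x=x'}$ by weights on the leaves. The partition function $1+e^{t+\ell_y(x)+\ell_y(x')}$ is positive. Its cross ratio exceeds $1$ and tends to $1$ as $t\to-\infty$. Two positive matrices with the same cross ratio differ only by weights on the leaves.

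(b) A link is a wire whose partition function has positive determinant. By Lemma~\ref{lem.struct} a chain of links joins $(a,b)$ to $(b,a)$. This gives a wire with negative determinant when both leaves are read in the same order. Put it in series with $1+\eta xx'$. The resulting matrix is positive, and its cross ratio is below $1$ and tends continuously to $1$ as $\eta\to0$.
\end{proof}

\section{The optimum}\label{sec.opt}

\subsection{Narrow templates}

We write $d(x,y)$ for Hamming distance.

\begin{lemma}\label{lem.narrow}
In a gadget of a narrow template, let $S$ be a set of variables, each in at most one factor. The maximum of $\Phi$ over the other variables is a narrow function of the values on $S$.
\end{lemma}

\begin{proof}
A function $W$ is narrow if and only if, for all weights, any two maximisers are joined by a sequence of maximisers with steps of length at most two. Indeed, encode each allowed $x$ by the indicators $\ii_{x_i=a}$ together with the number $W(x)$. These points are the vertices of a polytope. The maximisers are the vertices of a face, the edges of that face are jumps, and the graph of a polytope is connected.

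Hence narrowness is preserved by adding weights, restricting domains, adding functions of disjoint sets of variables, and maximising over a variable. It remains to show that $g(x)=\max_aW(x,a,a)$ is narrow when $W$ is.

Suppose that, after adding weights, $x$ and $x'$ are the only maximisers of $g$, and $d(x,x')\ge3$. Let the maximum be attained at $(x,a,a)$ and $(x',b,b)$. As $W(\cdot,a,a)$ is narrow, $x$ is its only maximiser. Likewise $x'$ is the only maximiser of $W(\cdot,b,b)$, and so $a\ne b$. Restrict the last two variables to $\{a,b\}$. If $W(\cdot,a,b)$ and $W(\cdot,b,a)$ are identically $-\infty$, then $W$ has a long jump.

Otherwise, after a small perturbation of the weights, one of them, say $W(\cdot,a,b)$, has a unique maximiser $y$. Fix the first of the two variables to $a$, and put a weight on the second that ties $(x,a,a)$ with $(y,a,b)$. This is a jump, so $d(x,y)\le1$. Similarly $d(y,x')\le1$, a contradiction.
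\end{proof}

The next lemma plays the role that short augmenting paths play for matchings.

\begin{lemma}\label{lem.search}
Fix a narrow template, a finite set of weights and $\eps\in(0,1)$. There is an $L$ with the following property. Let $\sigma$ be a feasible assignment of an instance in which some variables are fixed to their values in $\sigma$. If $\Phi(\tau)\le\Phi(\sigma)+\eps d(\sigma,\tau)$ whenever $d(\sigma,\tau)\le L$, then $\Phi(\tau)\le\Phi(\sigma)+3\eps d(\sigma,\tau)$ for all $\tau$.
\end{lemma}

\begin{proof}
Put $\Gamma_\lambda(\tau)=\Phi(\tau)-\Phi(\sigma)-\lambda d(\sigma,\tau)$. This is additive over the connected components of the set where $\tau\neq\sigma$. Let $r=\lceil2C/\eps+C\rceil$, with $C$ a large constant. Colour the variables with a bounded number $T$ of colours so that variables of the same colour are at distance more than $2r+2$. Let $L=\lceil2CT/\eps\rceil+r$ and $\lambda_i=2\eps+i\eps/T$. We prove by induction on $i$ that
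\begin{equation}\label{eq.ind}
\Gamma_{\lambda_i}(\tau)\le0\quad\text{if $\tau$ differs from $\sigma$ only on colours $1,\dots,i$.}
\end{equation}
The case $i=0$ is trivial, and the case $i=T$ is the lemma.

Fix all colours above $i$ to $\sigma$, and let $S$ be the set of non-fixed variables of colour $i$. Split each $v\in S$ that lies in two factors into two copies, one for each factor. Give its unary terms to one copy. Let $z_v$ list the values of the copies of $v$, and let $W(z)$ be the maximum of $\Gamma_{\lambda_i}$ over the remaining variables. By Lemma~\ref{lem.narrow}, $W$ is narrow. Call $v$ \emph{moved} if one of its copies differs from $\sigma_v$. By induction, $W(z)=0$ if nothing is moved. Let $w_v(z_v)$ be the value of $W$ when all copies of the other variables of $S$ agree with $\sigma$.

By \eqref{eq.safe}, $W(z)$ is finite exactly when each changed copy is allowed in its own factor after the other non-fixed variables of that factor are set to $0$. So $W(z)$ is finite exactly when all $w_v(z_v)$ are, and it stays finite when a copy is reset to its value in $\sigma$. We consider only such $z$.

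\emph{At most two moved variables.} Setting their non-fixed neighbours to $0$ and using $\sigma$ elsewhere shows that $W(z)\ge-C$. Let $\tau$ attain $W(z)$. Reset the moved variables to $\sigma$ and set their non-fixed neighbours to $0$. This gives a feasible assignment $\tau'$ of the original instance with $\Gamma_{\lambda_i}(\tau')\ge-2C$, which differs from $\sigma$ only on colours below $i$. By induction, $\Gamma_{\lambda_i}(\tau')\le-(\eps/T)d(\sigma,\tau')$, so $d(\sigma,\tau')\le L$. The hypothesis of the lemma now gives $\Gamma_{\lambda_i}(\tau')\le-\eps d(\sigma,\tau')$. Thus $\tau$ differs from $\sigma$ in at most $r$ variables.

Components of this difference that contain no moved variable contribute at most $0$ and can be dropped. So $w_v(z_v)$ is attained by a change of at most $r$ variables within distance $r$ of $v$. Such changes at different $v\in S$ can be combined. Hence
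\begin{equation}\label{eq.excess}
u(z):=W(z)-\sum_{v\in S}w_v(z_v)\ge0
\end{equation}
for all $z$, with equality if at most two variables are moved.

\emph{Any number of moved variables.} Suppose that $u(z)>0$, and choose such a $z$ with the fewest changed copies. At least three variables are moved. Pick a changed copy of each of three of them, and let these three copies vary between their values in $z$ and in $\sigma$. On this cube, $u$ vanishes except at $z$, while $\sum_vw_v$ is a sum of unary terms. Up to weights, $W$ is therefore $u(z)\,\xi_1\xi_2\xi_3$ on $\{0,1\}^3$. After subtracting $u(z)(\xi_1+\xi_2+\xi_3)/3$, its only maximisers are $000$ and $111$. This contradicts narrowness, so $u\equiv0$.

If the copies of $v$ agree, then $w_v(z_v)$ is the value of $\Gamma_{\lambda_i}$ at an assignment of the original instance within distance $r\le L$ of $\sigma$. So $w_v(z_v)\le0$, and \eqref{eq.ind} follows.
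\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.pos}(b)]
We run local search in parallel, as is done for matchings in \cite{no}. An \emph{improvement} of $\sigma$ changes a connected set of at most $L$ variables and increases $\Phi$ by more than $\eps$. Let $B(\sigma)$ be the union of these sets.

Fixing $B(\sigma)$ to $\sigma$ lowers the optimum by at most $C|B(\sigma)|$, because the neighbours of $B(\sigma)$ can be set to $0$. After this, Lemma~\ref{lem.search} applies. Hence
\[
M(I)\le\Phi(\sigma)+3\eps n+C|B(\sigma)|.
\]

Start from $\sigma^0=0$. In each round, give the improvements independent uniform priorities. Carry out each one whose priority is the highest among those that meet it or are adjacent to it. The expected gain in round $t$ is at least $c_\eps\E|B(\sigma^t)|$. The total gain is at most $Cn$, so among the first $T'$ rounds there is one with $\E|B(\sigma^t)|\le C_\eps n/T'$. As $\Phi(\sigma^t)$ increases, $M(I)-4\eps n\le\E\Phi(\sigma^{T'})\le M(I)$ for large $T'$. Finally, $\E\Phi(\sigma^{T'})$ is a sum of functions of balls of radius $O(LT')$.
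\end{proof}

\subsection{Templates that are not narrow}

The construction here follows Feder's idea of producing fan-out from a constraint that is not a delta-matroid \cite{feder}; see also \cite{mcq}.

\begin{proof}[Proof of Proposition~\ref{prop.neg}(a)]
A \emph{switch} is a gadget with exactly two optimal assignments $\sigma^0,\sigma^1$. A leaf $v$ on which they differ is a \emph{terminal} of type $(\sigma^0_v,\sigma^1_v)$. Identifying terminals of equal type in disjoint switches gives a switch. With suitable weights, a link is a switch whose two terminals have the linked types. So by Lemma~\ref{lem.struct}, a terminal of an active type can be converted into a terminal of any other active type.

There is a switch with at least three terminals of active types. If some $\Delta_s\ge3$, join three copies of a link at a variable of sort $s$. Otherwise some $f$ has a jump $x,y$ with $d(x,y)\ge3$, and we use it. Each pair $(x_i,y_i)$ with $x_i\neq y_i$ is active, for otherwise changing only the $i$th entry of $x$ would give a third maximiser.

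Fix an active pair $(a,b)$. By joining copies of this switch in a tree, we obtain a switch with $d$ terminals of type $(a,b)$, which we call outgoing, and $d$ of type $(b,a)$, which we call incoming. This is the vertex gadget. Let $\alpha$ be its optimum. Choose $\eta$ so small that all its non-optimal assignments have $\Phi<\alpha-d\eta$.

The edge gadget is the wire $\eta\ii_{x=x'}$ of Lemma~\ref{lem.wire}. In an optimal assignment of $I_Q$, every vertex gadget is in state $\sigma^0$ or $\sigma^1$. An edge contributes $\eta$ if the states at its ends differ, and $0$ otherwise. Hence $M(I_Q)=\alpha|V(Q)|+\eta\mc(Q)$.
\end{proof}

\section{The free energy}\label{sec.free}

Here we prove Proposition~\ref{prop.pos}(c); Proposition~\ref{prop.neg}(b) is proved in Appendix~\ref{sec.hard}. Throughout this section $\ct$ is subcritical. The hypothesis concerns only leaves, and an instance may have none. We get around this by revealing values gradually, as in the localisation arguments of \cite{ce,clv}. Once all the other variables of a factor are known, the factor acts as a weight, and its last variable has a degree to spare.

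\begin{lemma}\label{lem.transport}
Let $\mu$ be the Gibbs measure of a gadget. Let $S$ be a set of variables that have lists of size at most two and degrees strictly below their bounds. Then for every law $\nu$, the marginals satisfy
\[
\sum_{v\in S}\|\nu_v-\mu_v\|_{TV}^2\le C\KL(\nu\|\mu),
\]
where $C$ depends only on $\ct$.
\end{lemma}

\begin{proof}
Code the variables of $S$ by $x_v=\pm1$. One whose list is not an active pair is independent of all other variables. To each of the rest attach a wire $1+\eta x_vy_v$, with $\eta$ depending only on $\ct$. This does not change the law of $x$. On these coordinates,
\[
\Cov(y)=\eta^2\Cov(x)+(1-\eta^2)\mathrm{Id}.
\]
The $y_v$ are leaves, so $\|\Cov(y)\|\le2$. Hence $\|\Cov(x)\|\le2\eta^{-2}$, and this holds for all weights. It follows that $\log\mathbb E_\mu e^{\langle t,x-\mathbb E_\mu x\rangle}\le\eta^{-2}\|t\|^2$. The variational formula for $\KL$ gives $\|\mathbb E_\nu x-\mathbb E_\mu x\|^2\le4\eta^{-2}\KL(\nu\|\mu)$.
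\end{proof}

We also use an elementary inequality. Let $\mu$ be a law on the vertices of a connected graph, with all masses at least $b$. Then for every law $\nu$ on these vertices,
\begin{equation}\label{eq.edges}
\KL(\nu\|\mu)\le C_b\sum_{\text{edges }e}\nu(e)\KL\big(\nu(\cdot|e)\,\|\,\mu(\cdot|e)\big).
\end{equation}
Indeed, $\varphi=\nu/\mu\le1/b$ satisfies $\Ent_\mu\varphi\le\Var_\mu\varphi\le(4/b)\Var_\mu\sqrt\varphi$. By connectivity, the last variance is at most a constant times $\sum_e\mu(e)\Var_{\mu(\cdot|e)}\sqrt\varphi$. Finally, $\Var\sqrt\varphi\le\Ent\varphi$ for any measure.

Let $\mu$ now be the Gibbs measure of an instance. For a law $\nu$ on feasible assignments, put
\[
\mathcal E(\nu)=\sum_v\mathbb E_\nu\KL\big(\nu(\sigma_v\in\cdot\mid\sigma_{-v})\,\|\,\mu(\sigma_v\in\cdot\mid\sigma_{-v})\big),
\]
where $\sigma_{-v}$ lists the values of all variables except $v$.

\begin{lemma}\label{lem.weak}
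For each finite set of weights and each $\eps>0$ there is a $C_\eps$ such that $\KL(\nu\|\mu)\le\eps n+C_\eps\mathcal E(\nu)$ for all instances and all such $\nu$.
\end{lemma}

\begin{proof}
Give each variable an independent uniform value $U_v\in D_v\setminus\{0\}$ and a \emph{stage} in $\{0,1,2\}$. The stages start at $0$ and increase independently at rate one. Let $\omega_t$ record the values $U_v$ and the stages at time $t$. A state $\omega$ determines an observation $O$ of $\sigma$:
\begin{itemize}
\item at stage $0$ we learn nothing about $\sigma_v$;
\item at stage $1$ we learn whether $\sigma_v\in\{0,U_v\}$, and we learn $\sigma_v$ if it is not;
\item at stage $2$ we learn $\sigma_v$.
\end{itemize}
Write $\nu^O,\mu^O$ for the conditional laws. Averaging over $\sigma\sim\nu$, set
\[
D(\omega)=\mathbb E_\nu\KL(\nu^O\|\mu^O),\qquad k_v(\omega)=\mathbb E_\nu\KL(\nu_v^O\|\mu_v^O),\qquad D(t)=\E D(\omega_t).
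\]
Then $D(0)=\KL(\nu\|\mu)$, and by the chain rule
\begin{equation}\label{eq.deriv}
0\le-D'(t)\le\sum_v\E k_v(\omega_t).
\end{equation}

Under $\mu^O$, every variable whose value has not been revealed can be set to $0$. So on any set $W$, each pattern of positive probability has probability at least $c^{|W|}$. Indeed, it can be imposed on any feasible assignment after the unrevealed neighbours of $W$ are set to $0$. In particular $k_v\le C$, and
\begin{equation}\label{eq.start}
D(0)\le Ct_0n+D(t_0).
\end{equation}

\emph{Late times.} Fix $t_1$ so large that the variables not at stage $2$ form a subcritical site percolation. The probability that a given variable is in a component of size more than $\ell$ is then at most $\delta_\ell$, where $\delta_\ell\to0$ uniformly over instances. Forgetting the observations at stage $1$ can only increase $D$. Given the values at stage $2$, the measure $\mu$ is a product over the components.

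By tensorisation of entropy, $D(\omega_{t_1})$ is at most the sum over components $W$ of the relative entropy on $W$ given all other variables. This term is at most $C|W|$. If $|W|\le\ell$, we bound it instead by \eqref{eq.edges}, joining two patterns when one is obtained from the other by setting one entry to $0$. This gives
\begin{equation}\label{eq.end}
D(t_1)\le C_\ell\,\mathcal E(\nu)+C\delta_\ell n.
\end{equation}

\emph{Intermediate times.} Call $v$ \emph{exposed} if it is at stage $1$ and lies either in no factor or in a factor whose other variables are all at stage $2$. Given $O$, such a factor can be absorbed into the weight and the list of $v$. By Lemma~\ref{lem.transport} and the lower bound on the marginals of $\mu^O$,
\begin{equation}\label{eq.exposed}
\sum_{v\text{ exposed}}k_v(\omega)\le CD(\omega).
\end{equation}

Now let $v$ be arbitrary. Let $W=\partial a$ for a factor $a$ containing $v$, or $W=\{v\}$ if there is none. The relative entropy at $v$ is at most that on $W$. Apply \eqref{eq.edges} to the marginals of $\nu^O$ and $\mu^O$ on $W$, with the same edges as above.

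An edge $e$ specifies a variable $w\in W$, a list $\{0,x\}$ for it, and the values on $W\setminus\{w\}$. Let $\omega^{w,x}$ be obtained from $\omega$ by putting $w$ at stage $1$ with $U_w=x$, and the rest of $W$ at stage $2$. Whenever such an edge exists, the observation for $\omega^{w,x}$ refines $O$, and $e$ is one of its outcomes given $O$. Therefore
\[
k_v(\omega)\le C\sum_{w\in W}\sum_{x\ne0}k_w(\omega^{w,x}),
\]
and $w$ is exposed in $\omega^{w,x}$.

For $t\in[t_0,t_1]$, every state of $\omega_t$ on $W$ has probability bounded below in terms of $t_0$ and $t_1$. Averaging, and using \eqref{eq.deriv} and \eqref{eq.exposed}, we obtain
\[
-D'(t)\le C'\,\E\sum_{w\text{ exposed}}k_w(\omega_t)\le C''D(t),
\]
where $C''$ depends on $t_0$ and $t_1$ but not on $\ell$. With \eqref{eq.start} and \eqref{eq.end} this gives
\[
\KL(\nu\|\mu)\le Ct_0n+e^{C''t_1}\big(C_\ell\,\mathcal E(\nu)+C\delta_\ell n\big).
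\]
Choose first $t_0$ small and then $\ell$ large.
\end{proof}

To finish, we run a dynamics for a bounded time and integrate along a parameter, as is done with Langevin dynamics in \cite{mr}.

\begin{proof}[Proof of Proposition~\ref{prop.pos}(c)]
Start from the zero assignment, and resample each variable at rate one from its conditional law under $\mu$. Let $\nu_T$ be the law at time $T$. Resampling $v$ lowers the relative entropy by the $v$th term of $\mathcal E$. By convexity, $\frac{d}{dT}\KL(\nu_T\|\mu)\le-\mathcal E(\nu_T)$. Since $\KL(\nu_0\|\mu)\le Cn$, Lemma~\ref{lem.weak} gives $\KL(\nu_T\|\mu)\le\eps n$ for some $T$ independent of the instance.

Let $N(\sigma)$ be the number of non-zero values. Then $\mathbb E_{\nu_T}N$ is estimable, because a chain of successive updates reaches $v$ from distance $R$ by time $T$ with probability at most $(CT)^R/R!$.

Let $\Lambda(\lambda)$ be the free energy of $\Phi-\lambda N$. Fix a step $s>0$ and an integer $J$. For $0\le j\le J$ apply the above to $\Phi-jsN$, and let $m_j$ be the resulting mean of $N$. The variational principle gives $\Lambda(\lambda)\ge\Lambda(js)-\eps n-(\lambda-js)m_j$ for all $\lambda$. Hence
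\[
sm_{j+1}-\eps n\le\Lambda(js)-\Lambda((j+1)s)\le sm_j+\eps n.
\]
Also $0\le\Lambda(Js)-\Phi(0)\le n\log(1+qe^{C-Js})$, since $\Phi(\sigma)\le\Phi(0)+CN(\sigma)$. Summing over $j$,
\[
\Big|F(I)-\Phi(0)-s\sum_{j<J}m_j\Big|\le\big(s+J\eps+qe^{C-Js}\big)n.
\]
Choose $s$ small, then $J$ large, then $\eps$ small.
\end{proof}

\section{Applications}\label{sec.app}

The proofs for this section are collected in Section~\ref{sec.appproofs}.

\subsection{Sequences with unbounded degrees}

We now allow $\cf$ to be countable and $\Delta_s$ to be infinite, still assuming \eqref{eq.safe}. Let $\|f\|$ be the maximum of $|f|$ over allowed tuples. The \emph{load} of a variable is $b(v)=\|h_v\|+\sum_{a:\,v\in\partial a}\|f_a\|$.

\begin{prop}\label{prop.ui}
Suppose that $P$ is local whenever $\cf$ is cut down to a finite family and the infinite degree bounds are replaced by finite ones. If $I_n$ converges locally weakly and the load of a uniformly random variable is uniformly integrable, then $P(I_n)/|I_n|$ converges.
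\end{prop}

In the next two statements, $G_n$ are graphs with $|V(G_n)|\to\infty$ and local weak limit $G^*$. We write $d_n$ for the degree of $v_n^*$ and $d^*$ for the degree of the root of $G^*$.

\begin{corollary}\label{cor.counts}
Let $h\ge2$ and suppose that $\E d_n^{h-1}\to\E(d^*)^{h-1}<\infty$. For each connected graph $Y$ with at most $h$ vertices, let $f_Y$ be a real supermodular function on $\{0,\dots,q-1\}^{V(Y)}$. For a labelling $\sigma$ of $V(G_n)$ put
\[
\Phi(\sigma)=\sum_Y\ \sum_{\text{embeddings }\phi:Y\to G_n}f_Y(\sigma\circ\phi).
\]
Then $\max\Phi$ and $\log\sum e^\Phi$, divided by $|V(G_n)|$, converge to limits that depend only on the law of $G^*$.
\end{corollary}

Constant functions $f_Y$ give the subgraph counts of \cite{kur}, where the moment condition is shown to be optimal. Another special case is the maximum over vertex sets $S$ of the number of copies of $Y$ inside $S$ minus $\lambda|S|$.

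\begin{corollary}\label{cor.factor}
Let $A$ be a non-empty set of non-negative integers whose consecutive elements differ by at most two. Let $w\in\R$ and $\lambda\ge0$. If $\E d_n\to\E d^*<\infty$, then
\[
\frac1{|V(G_n)|}\max_{E'\subseteq E(G_n)}\Big(w|E'|-\lambda\sum_v\dist(\deg_{E'}(v),A)\Big)
\]
converges to a limit that depends only on the law of $G^*$.
\end{corollary}

\subsection{Random intersection graphs}

By \cite[Theorem 3.1]{kur}, the sparse active, passive, inhomogeneous and configuration random intersection graphs converge locally weakly in probability. The limit is a random clique tree, specified by the two limiting degree laws of the underlying bipartite graph. Under the moment assumptions of \cite[Lemma 4.4]{kur} with $k=h-1$, their empirical degree moments up to order $h-1$ converge in probability to those of the limit \cite[Lemmas 4.3 and 4.4]{kur}.

\begin{corollary}\label{cor.rig}
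Under these assumptions, the quantities in Corollaries~\ref{cor.counts} and~\ref{cor.factor} converge in probability. The limits are constants that depend on the two degree laws, and not on which of the four models is used.
\end{corollary}

\subsection{Proofs}\label{sec.appproofs}

\begin{proof}[Proof of Proposition~\ref{prop.ui}]
Enumerate $\cf$. Let $m$ be a large number that is not an atom of the limiting law of $\|h_v\|$. Call $v$ \emph{bad} if $\|h_v\|>m$, if its degree exceeds $m$, or if it lies in a factor whose function has index above $m$. Obtain $I_n'$ by deleting the factors that contain a bad variable and setting the weights of the bad variables to zero. Then $I_n'$ converges locally weakly, so $P(I_n')/|I_n|$ converges.

Let $N$ consist of the bad variables and their neighbours. In either instance, setting $N$ to $0$ keeps an assignment feasible and changes $\Phi$ by at most $2\sum_{v\in N}b(v)$. On assignments that vanish on $N$, the two functions $\Phi$ differ by at most $\sum_{v\in N}b(v)$. Hence
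\[
|P(I_n)-P(I_n')|\le C\sum_{v\in N}(1+b(v)).
\]
The limit is locally finite, so $\limsup_n|N|/|I_n|\to0$ as $m\to\infty$. Uniform integrability completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor.counts}]
Take a variable for each vertex and a factor for each embedding. The template is attractive. By \cite[Theorem 2.1]{kur}, the number of embeddings of $Y$ that map a given vertex of $Y$ to $v_n^*$ converges in distribution and in mean. So it is uniformly integrable, and hence so is the load. Apply Propositions~\ref{prop.pos}(a) and~\ref{prop.ui}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor.factor}]
Deleting an edge changes the maximum by at most $|w|+2\lambda$. As $d_n$ is uniformly integrable, we may assume that the degrees are bounded. Take a Boolean variable for each edge. At each non-isolated vertex take the factor $\varphi(x_1+\dots+x_k)$, where $\varphi=-\lambda\dist(\cdot,A)$, with its arguments in a uniformly random order. By Proposition~\ref{prop.pos}(b), averaged over the orders, it suffices to show that this factor is narrow.

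Suppose that $x,y$ is a jump with $d(x,y)\ge3$. If $x_i<y_i$ and $x_j>y_j$, then exchanging entries $i$ and $j$ in both tuples gives further maximisers. So we may assume that $x\le y$, with sums $l$ and $l'\ge l+3$. Averaging over the tuples between $x$ and $y$ with a given sum shows that $\varphi$ is strictly below its chord at all integers in $(l,l')$. None of these integers can then be in $A$. There are at least two of them, so $l'\le\min A$ or $l\ge\sup A$. But then $\varphi$ is affine on $[l,l']$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor.rig}]
Every subsequence has a further subsequence along which the ball frequencies and the degree moments converge almost surely. Apply the two corollaries.
\end{proof}

\appendix

\section{Proof of Proposition~\ref{prop.neg}(b)}\label{sec.hard}

We glue many copies of a gadget at random and tune a weight until two phases coexist. The phase then records the side of a cut, as in \cite{sly,slysun}. The fact that the second moment matches the first in a bipartite gluing is an analogue of a result in \cite{gsv}.

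\subsection{Two phases}

Take a gadget whose leaves have a correlation matrix of norm above $2$. We may ignore leaves whose lists are not active pairs, since they are independent of everything else. Let $A(x)$, $x\in\{0,1\}^k$, be the partition function when the remaining leaves have values $x$.

We may assume that $A>0$. Consider a leaf with list $\{a,b\}$. If no context allows exactly one of $a$ and $b$, then flipping this leaf preserves the support of $A$. Otherwise, use a minimal such context in the proof of Lemma~\ref{lem.wire}(a). This gives positive wires with arbitrarily large cross ratio, and hence positive wires arbitrarily close to the identity matrix. Attach one to each leaf of the second kind, and use its other end as the new leaf. The norm stays above $2$, and the support becomes invariant under all flips.

Among all gadgets with distinguished leaves having these properties, choose one with $k$ minimal. For a law $p$ on $\{0,1\}^k$ with marginals $p_i$, put
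\[
\cb(p)=\mathbb E_p\log A+H(p)-\frac12\sum_{i=1}^kH(p_i).
\]
Let $\beta=\max\cb$ and let $\cm$ be the set of maximisers.

\begin{lemma}\label{lem.gap}
After changing the weights of the leaves, there are $t_0<t_1$ such that the set $\{p_k(1):p\in\cm\}$ contains $t_0$ and $t_1$ and no point between them.
\end{lemma}

\begin{proof}
Let $p^*$ be the law of the leaves. Change their weights so that $A(x)=p^*(x)/\prod_i\sqrt{p_i^*(x_i)}$. Then
\[
\cb(p)=-\KL(p\|p^*)+\frac12\sum_i\KL(p_i\|p_i^*).
\]
Let $c$ be a unit eigenvector of the correlation matrix of $p^*$ with eigenvalue $\lambda>2$, and let $\xi_i$ be the standardised coordinates. For $p=p^*(1+\eps\sum_ic_i\xi_i)$ we get $\cb(p)=\frac{\eps^2}2(\lambda^2/2-\lambda)+O(\eps^3)$. So $\max\cb>0$.

By the minimality of $k$, the first $k-1$ leaves have a correlation matrix of norm at most $2$ for all weights. This implies
\begin{equation}\label{eq.ei}
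\frac12\sum_{i<k}\KL(p_i\|p_i^*)\le\KL(p\|p^*),
\end{equation}
a form of entropic independence \cite{ajkpv}. To see this, consider the least relative entropy of a law whose first $k-1$ means are $m_i$. It is attained at an exponential tilt of $p^*$, and its Hessian in $m$ is the inverse of the covariance matrix of these coordinates under the tilt. This dominates the diagonal matrix with entries $1/(2m_i(1-m_i))$, which is the Hessian of the left side of \eqref{eq.ei}. Both functions vanish to first order at the means of $p^*$.

The function $b(t)=\max\{\cb(p):p_k(1)=t\}$ is continuous. At $t^*=p_k^*(1)$ we have $b(t^*)=0$ and $b(t)\le C(t-t^*)^2$, by \eqref{eq.ei}. Since $\max b>0$, the function $b$ is not concave. So some line lies above its graph, touches it at points $t_0<t_1$, and does not touch it in between. Subtract the slope of this line from the weight of the value $1$ at leaf $k$.
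\end{proof}

From now on $A$ has these weights. For non-negative unit vectors $u_i\in\R^2$, let $A(u)=\sum_xA(x)\prod_iu_i(x_i)$. The variational principle gives $\cb(p)\le\log A(\sqrt{p_1},\dots,\sqrt{p_k})$. Conversely, the law proportional to $A(x)\prod_iu_i(x_i)$ has $\cb\ge\log A(u)$. Hence for $p\in\cm$ the vectors $u_i=\sqrt{p_i}$ maximise $A(u)$, and
\begin{equation}\label{eq.form}
p(x)=e^{-\beta}A(x)\prod_i\sqrt{p_i(x_i)}.
\end{equation}
By the Cauchy--Schwarz inequality, $u_i$ is proportional to the positive vector obtained by contracting $A$ with the other $u_j$. Thus
\begin{equation}\label{eq.det}
\text{each $p\in\cm$ is positive and is determined within $\cm$ by any $k-1$ of its marginals.}
\end{equation}

\subsection{The random gluing}

\begin{lemma}\label{lem.mix}
There is a law $\pi$ on $\cm$ that charges both $\{p_k(1)\le t_0\}$ and $\{p_k(1)\ge t_1\}$ and has the following property. For every $K$ there is a gadget with leaves $x_i^r$, $i\le k$, $r\le K$, whose partition function is within a factor $2$ of a constant multiple of
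\[
\int\prod_{r\le K}\prod_{i\le k}\sqrt{p_i(x_i^r)}\;d\pi(p).
\]
\end{lemma}

\begin{proof}
Take $N$ left and $N$ right copies of the gadget. For each $i$, identify the $i$th leaves on the left with those on the right by an independent uniform bijection. Let $Z$ be the partition function. Let $X_1,\dots,X_N\in\{0,1\}^k$ be the values of the leaves of the right copies, and let $L$ be their empirical law.

Consider patterns on the left and on the right with empirical laws $p'$ and $p$ that have the same marginals. The $i$th bijection matches them with probability $e^{-NH(p_i)+O(\log N)}$. So such patterns contribute $e^{N(\cb(p)+\cb(p'))+O(\log N)}$ to $\E Z$ in total. Hence $\E Z=e^{2\beta N+o(N)}$.

The same computation applies to $\E Z^2$, with the functional $\cb_2$ of the function $A(x)A(y)$. If $(X,Y)$ has law $\rho$, then
\begin{align*}
\cb_2(\rho)&=\cb(\rho_X)+\E\log A(Y)+H(Y|X)-\frac12\sum_iH(Y_i|X_i)\\
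&\le\cb(\rho_X)+\E\cb(\rho_{Y|X})\le2\beta.
\end{align*}
Suppose that equality holds. Then $\rho_X\in\cm$, every $\rho_{Y|X=x}$ is in $\cm$, and the $i$th marginal of $\rho_{Y|X=x}$ depends only on $x_i$. By \eqref{eq.det}, changing one entry of $x$ does not change $\rho_{Y|X=x}$. So the maximisers of $\cb_2$ are the products of two elements of $\cm$.

By the Paley--Zygmund inequality, $\pr(Z\ge\E Z/2)\ge e^{-o(N)}$. Since $A>0$, a transposition in one of the bijections changes $\log Z$ by $O(1)$. Azuma's inequality then shows that $(2N)^{-1}\log Z\to\beta$ in probability.

Let $Z(s)$ be the partition function with the additional weight $2s\sum_jX_{j,k}$. The same argument, applied to $A(x)e^{sx_k}$, gives
\[
(2N)^{-1}\log Z(s)\to\beta(s):=\max_p\big(\cb(p)+sp_k(1)\big).
\]
By Markov's inequality and a diagonal argument, we can fix a sequence of gluings with two properties:
\begin{itemize}
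\item this convergence holds for all rational $s$;
\item for each $\eps>0$ and all large $N$, the pairs of assignments whose joint empirical law on the right is at distance at least $\eps$ from $\{p\otimes p':p,p'\in\cm\}$ contribute at most $e^{(4\beta-c(\eps))N}$ to $Z^2$.
\end{itemize}

The function $(2N)^{-1}\log Z(s)$ is convex, and its derivative is the Gibbs mean of $L_k(1)$. Also $\beta(s)\ge\beta+\max(st_0,st_1)$. So there are $s_N\to0$ at which this mean equals $(t_0+t_1)/2$. Let $\mu_N$ be the Gibbs measure at $s_N$.

The additional weight changes probabilities by a factor $e^{o(N)}$. So along a subsequence, the law of $L$ under $\mu_N$ converges to a law $\pi$ on $\cm$. It charges both sides of the gap, because $p_k(1)$ has mean $(t_0+t_1)/2$. Moreover, for two independent samples from $\mu_N$ with empirical laws $L$ and $L'$, the joint empirical law $L''$ satisfies $L''-L\otimes L'\to0$ in probability.

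Let $j_1,\dots,j_K$ be independent uniform indices. For $x=(x^1,\dots,x^K)$, put $Y_x=\mu_N(X_{j_r}=x^r\text{ for all }r)$. Averaging over the indices,
\[
\E Y_x=\mathbb E_{\mu_N}\prod_rL(x^r),\qquad \E Y_x^2=\mathbb E_{\mu_N\otimes\mu_N}\prod_rL''(x^r,x^r)=(\E Y_x)^2+o(1).
\]
Thus $Y_x\to\int\prod_rp(x^r)\,d\pi>0$ in probability. For large $N$, we can therefore fix distinct indices for which every $Y_x$ is within a factor $2$ of its limit.

Delete these $K$ right copies, keeping the shared variables as leaves of the left copies. The remaining partition function is proportional to $Y_x/\prod_rA(x^r)$. Now use \eqref{eq.form}.
\end{proof}

\subsection{Encoding cuts}

Choose $p^0,p^1\in\supp\pi$ on the two sides of the gap. For $t\in[0,1]$ let $w_i=(1-t)\sqrt{p_i^0}+t\sqrt{p_i^1}$, and put
\[
\psi(p)=\sum_i\log\langle w_i,\sqrt{p_i}\rangle,\qquad
\theta(p)=\frac{w_k(1)\sqrt{p_k(1)}}{\langle w_k,\sqrt{p_k}\rangle}.
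\]
On $\supp\pi$, the only maximiser of $\psi$ is $p^0$ when $t=0$, and $p^1$ when $t=1$. For each side of the gap, the set of $t$ for which there is a maximiser on that side is closed. These two sets cover $[0,1]$, so they intersect. Fix $t$ in the intersection.

Let $\Theta$ be the compact set of values of $\theta$ at the maximisers of $\psi$. Since $\theta$ is strictly increasing in $p_k(1)$, the extreme points of $\Theta$ are $\bar\theta\pm\zeta$ for some $\zeta>0$.

In the gadget of Lemma~\ref{lem.mix}, add the weight $\log w_i$ to each leaf $x_i^r$, and sum over the leaves with $i<k$. As a function of $y_r=x_k^r$, the partition function is within a factor $2$ of
\[
c_K\int e^{K\psi(p)}\prod_{r\le K}\theta(p)^{y_r}(1-\theta(p))^{1-y_r}\,d\pi(p).
\]
This is the vertex gadget. Its groups are $2d$ disjoint sets of $\kappa K$ leaves $y_r$, where $\kappa\le1/(2d)$ is rational and $\kappa K$ is an integer. The edge gadget consists of $\kappa K$ disjoint wires with partition function $1-\eta(y-\bar\theta)(y'-\bar\theta)$. These exist for small $\eta>0$ by Lemma~\ref{lem.wire}(b).

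Given the points $p^v$ for $v\in V(Q)$, the leaves are independent. Hence
\[
F(I_Q)=|V(Q)|(\log c_K+O(1))+\log\int e^{K\Psi}\,d\pi^{\otimes V(Q)},
\]
where
\[
\Psi=\sum_v\psi(p^v)+\kappa\sum_{vv'\in E(Q)}\log\Big(1-\eta\big(\theta(p^v)-\bar\theta\big)\big(\theta(p^{v'})-\bar\theta\big)\Big).
\]
We estimate this in three steps, all uniform in $Q$.

First, the terms of $\Psi$ are uniformly continuous, and balls of a given radius centred in $\supp\pi$ have measure bounded below. So the logarithm of the integral is $K\max\Psi+o(K)|V(Q)|$ as $K\to\infty$, with the maximum taken over $(\supp\pi)^{V(Q)}$.

Second, replace each $p^v$ by a maximiser of $\psi$ whose value of $\theta$ is nearest. Per vertex, this lowers $\Psi$ by at most
\[
\sup_{p\in\supp\pi}\Big(Cd\kappa\dist(\theta(p),\Theta)-(\max\psi-\psi(p))\Big).
\]
By compactness, this is $o(\kappa)$ as $\kappa\to0$.

Third, the multilinear form $-\sum_{vv'}(\theta_v-\bar\theta)(\theta_{v'}-\bar\theta)$ attains its maximum over $\Theta^{V(Q)}$ at extreme points. This maximum is $\zeta^2(2\mc(Q)-|E(Q)|)$. Therefore
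\[
\max\Psi=|V(Q)|\max\psi+\kappa\eta\zeta^2\big(2\mc(Q)-|E(Q)|\big)+\big(O(\kappa\eta^2)+o(\kappa)\big)|V(Q)|.
\]
Choose $\eta$ small, then $\kappa$ small, then $K$ large. This gives \eqref{eq.cut} with $\gamma=2K\kappa\eta\zeta^2$. \qed

\end{document}
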